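# All Closed-Form States of the Cubic-Quartic Nonlinear Schrödinger Equation in Cnoidal Traps, and Their Stability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Quantum droplets in a waveguide are modelled by a cubic-quartic nonlinear Schrödinger equation (CQNLSE), for which exact trapped solutions have been sought one ansatz at a time. We find all closed-form stationary states in the traps $V_0\,\mathrm{sn}^n$, $V_0\,\mathrm{cn}^n$ and $V_0\,\mathrm{dn}^n$, for every $n\ge3$. The amplitude may be any algebraic function of entire functions of finite order, and nodes and a superflow are allowed. Such states exist only for $n=3$ and $n=6$. They have neither nodes nor current, and they form six explicit families. We decide the stability of every family, including three unique thresholds. The known bright soliton on a background, previously reported to be stable, is unstable. Two other bright solitons are orbitally stable, and one family is stable with both interactions repulsive. We also prove that a sinusoidal trap has no current-free closed-form state.

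## 1 Introduction

The Lee–Huang–Yang correction can balance the mean-field attraction in a Bose mixture and bind the gas into a droplet [1,2]. In a cigar-shaped geometry it adds a quartic term to the Gross–Pitaevskii equation. Even without a trap, the stationary equation then leads in general to hyperelliptic integrals.

Debnath and Khan [3] observed that a suitable trap restores elliptic solutions. They tried $A+B\,\mathrm{cn}$ in the trap $V_0\,\mathrm{cn}^3$ and $A+B\,\mathrm{sn}$ in $V_0\,\mathrm{sn}^3$. They reported periodic waves, a kink and a bright soliton on a background, and found no sinusoidal mode within their ansatz. They also argued from the Vakhitov–Kolokolov criterion that the soliton is stable. Later work treated untrapped, driven and modulated versions of the equation, again through particular solutions [4–6].

For the cubic equation, Bronski and co-workers constructed elliptic states, with and without current, by letting the trap cancel the nonlinearity [7]. The stability of periodic states was studied in [7,8]. For competing nonlinearities, recent rigorous results cover kinks with no trap or a weak one [9]. To our knowledge, neither a classification nor a rigorous stability theory is available for the CQNLSE in a cnoidal trap.

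We supply both. The classification adapts Eremenko's idea of exploiting the finiteness of the set of Laurent solutions of an autonomous equation [10]. Our equation is not autonomous, and its solutions have movable branch points. We therefore count expansions at the complex poles of the trap and use symmetric functions of the branches, as in the study of finitely branched solutions [11].

Section 2 sets up the model and Sec. 3 contains the classification. Section 4 treats stability, Sec. 5 treats moving traps, and Sec. 6 concludes.

## 2 The Trapped CQNLSE

We consider
$$
i\psi_t=-\psi_{xx}+\beta|\psi|^2\psi+\gamma|\psi|^3\psi+V\psi,\qquad V=V_0f^n. \tag{1}
$$
Here $\beta,\gamma,V_0$ are real and nonzero, $n$ is a positive integer, and $f$ is $\mathrm{sn}$, $\mathrm{cn}$ or $\mathrm{dn}$ of $(\zeta x,m)$, with $\zeta>0$. Thus
$$
f'^2=\zeta^2(a_0+a_2f^2+a_4f^4), \tag{2}
$$
where $(a_0,a_2,a_4)$ is $(1,-1-m,m)$, $(1-m,2m-1,-m)$ or $(m-1,2-m,-1)$, respectively.

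A stationary state is a nonzero solution $\psi=e^{-i\mu t}\Phi(x)$. Between nodes write $\Phi=\phi e^{i\theta}$ with $\phi>0$. The current $J=\phi^2\theta'$ is constant, and
$$
\frac{\phi''}{\phi}=U+\beta\phi^2+\gamma\phi^3+\frac{J^2}{\phi^4},\qquad U=V-\mu. \tag{3}
$$
We put $b=\beta/\gamma$.

**Definition.** A function has *closed form* if it satisfies a nontrivial polynomial equation whose coefficients are entire functions of finite order. A state has closed form if its amplitude does on each interval free of nodes. The formula may differ from one interval to the next.

These functions form a field. It contains every algebraic expression in $x$ and in exponential, trigonometric, theta and elliptic functions of multiples of $x$, with arbitrary moduli. Each member has finitely many branches over $\mathbb C$. At every point, each branch has a convergent Puiseux expansion, that is, a Laurent expansion in a fractional power.

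## 3 Analytical Treatment of the CQNLSE

Set $h=1+m-\sqrt{1-m+m^2}$, so that $m<h<1$ for $0<m<1$. At $m=1$ we identify cn with dn.

**Theorem 1.** *Let $0<m\le1$ and $n\ge3$. Up to a constant phase, the closed-form states of (1) are exactly*
$$
\Phi=A+Bf^{n/3},\qquad V_0=-\gamma B^3,
$$
*with the parameters in the following table.*

| Family | $f^n$ | Conditions | $A$ | $B$ | $\zeta^2$ |
|---|---|---|---|---|---|
| I | $\mathrm{sn}^3$ | $\beta<0<\gamma$ | $-b/2$ | $\pm A\sqrt{2m/(1+m)}$ | $\gamma A^3/(1+m)$ |
| II | $\mathrm{dn}^3$ | $\gamma<0<\beta$ | $-b/2$ | $A\sqrt{2/(2-m)}$ | $-\gamma A^3/(2-m)$ |
| III | $\mathrm{dn}^3$ | $\beta<0$ | $0$ | any $B>0$ | $-\beta B^2/2$ |
| IV | $\mathrm{sn}^6$ | $\beta<0<\gamma$ | $-b/3$ | $-hA$ | $-\gamma A^2B/(2m)$ |
| V | $\mathrm{cn}^6$ | $\beta<0<\gamma$, $m<1$ | $-b/3$ | $hA/(1-h)$ | $\gamma A^2B/(2m)$ |
| VI | $\mathrm{dn}^6$ | $\beta,\gamma>0$, $m<1$ | $-b/3$ | $-hA/(h-m)$ | $\gamma A^2B/2$ |

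*The chemical potential is $-\gamma A^3$ in I and II, $-(2-m)\zeta^2$ in III, and $-2\gamma A^3-2a_0\zeta^2B/A$ in IV–VI.*

We need a version of the classical estimate for logarithmic derivatives.

**Lemma 1.** *Given finitely many nonzero closed-form functions, there are $C\ge1$ and radii $r_j\to\infty$ with the following property. On the annuli $\big||z|-r_j\big|\le r_j^{-C}$, every branch $g$ is locally holomorphic and zero-free, and $|g''/g|\le r_j^C$.*

*Proof.* Take minimal equations with entire coefficients of order less than some $\rho>1$. Let $E$ be the product of their leading coefficients, constant coefficients and discriminants. By the minimum modulus theorem [12], $|E(z)|\ge e^{-|z|^\rho}$ for large $z$ outside the discs of radius $|z_k|^{-\rho}$ about the zeros $z_k\neq0$ of $E$.

These radii have a finite sum, and $O(r^\rho)$ discs meet $r\le|z|\le2r$. For large $r$ this ring therefore contains an annulus of width $r^{-\rho}$ that meets no disc. There the polynomial equations give $\log|g|=O(r^\rho)$. Interior estimates for this harmonic function bound $g'/g$ and $(g'/g)'$ by powers of $r$ on the middle half of the annulus. ∎

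### Reduction to a polynomial

Fix $\mu$ and $J$. A *branch* will mean a branch of any nonzero closed-form solution of (3), real or complex. We assume that there is one, and show that $J=0$, that the branch is unique, and that it is a polynomial in $f$.

Near a point $z_0$ put $\tau=z-z_0$. Every nonzero Puiseux series $g$ satisfies
$$
g''/g=O(\tau^{-2}). \tag{4}
$$

**Step 1: there are finitely many branches.** At a pole of $f$, the trap has a pole of order $n>2$. By (3) and (4), a branch is either *large*, with $\gamma\phi^3\sim-V$, or *small*, with $J^2\phi^{-4}\sim-V$. Small branches require $J\ne0$.

Suppose two different branches had the same leading term. Their difference $\delta$ would satisfy $\delta''/\delta\sim-3V$ in the large case and $\delta''/\delta\sim4V$ in the small case, contrary to (4). So there are at most three large and four small branches. Call them $\phi_1,\dots,\phi_N$.

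Let $\Sigma$ be a symmetric polynomial in the $\phi_i$, or in the $1/\phi_i$ if $J\ne0$. It is meromorphic, and it is invariant under every translation or reflection of $z$ that preserves $f$. We shall use the following principle.

> **(P)** If $\Sigma$ has poles only at poles of $f$, then it is a polynomial in $f$.

Indeed, the poles of $f$ are simple, and its symmetries permute them transitively. Subtracting a polynomial in $f$ removes one pole of $\Sigma$, and hence all of them. The remainder is entire and periodic. Lemma 1, applied to $f$ and the $\phi_i$ and combined with (2) and (3), bounds the remainder by a power of $r_j$ on $|z|=r_j$. It is therefore constant.

**Step 2: regular points of the trap.** At such a point, the leading terms of (3) show that an unbounded branch behaves as $c\tau^{-2/3}$. If $J\neq0$, a vanishing branch behaves as $c\tau^{1/2}$. The meromorphic function $T=\sum\phi_i$ is thus $O(\tau^{-2/3})$, so it has no pole there. By (P), $T$ is a polynomial in $f$.

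**Step 3: small branches come in nearly opposite pairs.** At a pole of $f$, a large branch has the form $c\tau^{-n/3}(1+O(\tau))$. Hence
$$
\phi''/\phi=\nu\tau^{-2}+O(\tau^{-1}),\qquad \nu=\tfrac n3\left(\tfrac n3+1\right). \tag{5}
$$
Completing the cube in (3) gives $\gamma(\phi+b/3)^3=-V+\nu\tau^{-2}+O(\tau^{-n/3})$. With a suitable cube root $w$ of $-V/\gamma$, this becomes
$$
\phi=w-\frac b3+\frac{\nu}{3\gamma\tau^2w^2}+O(\tau^{n/3}). \tag{6}
$$

If there are zero or three large branches, their sum is a constant plus $O(\tau^{n/3})$. If there are one or two, continuation around the pole shows that $3\mid n$. Then each $w$ is a multiple of $f^{n/3}$, and for $n\ge6$ the third term of (6) is $O(\tau^{n/3})$.

So unless $n=3$ and there are one or two large branches, the large branches sum to $P(f)+O(\tau^{n/3})$ for a polynomial $P$. The polynomial $T-P(f)$ tends to zero at the pole, so it vanishes identically. The small branches, each of order $\tau^{n/4}$, therefore sum to $O(\tau^{n/3})$. Their leading coefficients are distinct fourth roots of one number and have sum zero, so they form opposite pairs. In the excepted case $n=3$, continuation around the pole gives either no small branch or all four, with the same conclusion.

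Now let $\phi_2\sim-\phi_1\to0$ at some point, with $J\ne0$, and put $s=\phi_1+\phi_2$. Adding the equations for $\phi_1''$ and $\phi_2''$ gives
$$
s''=\big[U-3J^2\phi_1^{-4}(1+o(1))\big]s+2\gamma\phi_1^4(1+o(1)).
$$
At a pole of $f$ the bracket is $\sim4V$, and (4) yields
$$
\phi_1+\phi_2=O(\phi_1^8). \tag{7}
$$

Estimate (7) also holds at a regular point where $\phi_1\sim c\tau^{1/2}$, if $\phi_2$ is the continuation of $\phi_1$ once around the point. There the bracket is $\sim\frac34\tau^{-2}$. Half-odd powers cancel in $s$, so its leading exponent $r$ satisfies $r>\frac12$ and $r\ne\frac32$. Thus $r(r-1)\ne\frac34$, and the equation forces $r=4$.

**Step 4: there are at most two large branches.** Suppose there are three, with elementary symmetric functions $e_1,e_2,e_3$. Step 3 gives $T\equiv-b$, so $e_1=-b+O(\tau^{2n})$ by (7). Substituting $\phi_i^3=e_1\phi_i^2-e_2\phi_i+e_3$ into (3) gives
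$$
\phi_i''=(U+\gamma e_3)\phi_i-\gamma e_2\phi_i^2+o(1),\qquad i=1,2,3. \tag{8}
$$
Divide by $\phi_i$, subtract two of these equations, and use (5). This gives $e_2\phi_i=O(\tau^{-1})$. Hence $e_2=O(1)$ and $U+\gamma e_3\sim\nu\tau^{-2}$. Summing (8) now gives $e_1''\sim-b\nu\tau^{-2}$, whereas $e_1''\to0$. This is a contradiction.

**Step 5: the current vanishes.** Suppose $J\ne0$, and let $j\in\{1,3,5\}$. For a pair as in (7),
$$
\phi_1^{-j}+\phi_2^{-j}=O(\phi_1^{7-j})\to0.
$$
So $\sum_i\phi_i^{-j}$ is bounded at regular points and tends to zero at the poles of $f$. By (P), all three sums vanish identically.

Since $N\le6$ by Step 4, Newton's identities show that every odd elementary symmetric function of the $1/\phi_i$ vanishes. The set of branches is then invariant under $\phi\mapsto-\phi$. But $\phi$ and $-\phi$ cannot both solve (3), because $\gamma\ne0$.

Thus $J=0$, $N\le2$ and $n=3k$ for an integer $k$. No branch is unbounded at a regular point, since that would produce at least three branches.

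**Step 6: there is only one branch.** Suppose $N=2$. By (3),
$$
G:=\phi_1^2+\phi_1\phi_2+\phi_2^2+b(\phi_1+\phi_2)=\frac{\phi_1''/\phi_1-\phi_2''/\phi_2}{\gamma(\phi_1-\phi_2)}. \tag{9}
$$
By (5), $G=O(\tau^{k-1})$ at a pole. So $G$ is constant by (P).

If $k\ge2$, then $G=0$, and $\phi_1,\phi_2$ solve the same linear equation. By (6), $\phi_i=B_if^k-b/3+o(1)$ with $B_1\ne B_2$. The solution $g=B_2\phi_1-B_1\phi_2$ of that linear equation has a finite nonzero limit. Hence $g''/g=o(\tau^{-2})$, contradicting (5).

If $k=1$, then $f$ has no constant term at its poles, and (6) reads
$$
\phi_i=\frac{c_i}{\tau}+d_i+O(\tau),\qquad d_i=-\frac b3+\kappa c_i,\qquad \kappa=\frac{2}{3\gamma c_1^3},
$$
with $c_1^3=c_2^3$ and $c_1\ne c_2$. Inserting $\phi_i''/\phi_i=2\tau^{-2}-2d_i/(c_i\tau)+O(1)$ in (9) gives
$$
G=-\frac{2b}{3\gamma c_1c_2}=b\kappa(c_1+c_2)\ne0.
$$
Write $\phi_{1,2}=S\pm\Delta$. By Step 2, $S=S_0+S_1f$ with $S_1\ne0$ and
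$$
S_0=\frac{d_1+d_2}{2}=-\frac b3+\frac{G}{2b}. \tag{10}
$$

We compute $S_0$ in a second way. Equation (9) gives $\Delta^2=G-2bS-3S^2$. It also shows that $Y=S'\Delta-S\Delta'=S'(G-bS)/\Delta$ satisfies $Y'=\gamma G\Delta(\Delta^2-S^2)$. Integrating $2YY'$ gives
$$
\frac{S'^2(G-bS)^2}{G-2bS-3S^2}=2\gamma G\int(G-bS)(G-2bS-4S^2)\,dS.
$$
By (2), $S'^2$ is an even quartic in $S-S_0$. Expand both sides for large $S$ and compare the ratio of the $S^3$ and $S^4$ coefficients:
$$
-4S_0-\frac{2G}b-\frac{2b}3=\frac{2b}3-\frac{4G}{3b}.
$$
Thus $S_0=-b/3-G/(6b)$. Together with (10) this forces $G=0$, a contradiction.

So $N=1$, and $\phi=T$ is a polynomial in $f$ of degree $k$. This also excludes nodes. At a node $|\Phi|$ would have a corner, yet it would equal the same analytic function on both sides.

### "cn", "sn" and "dn" solutions

It remains to match coefficients and impose $\phi>0$ and $\zeta^2>0$.

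Let $k=1$, so that $\phi=A+Bf$ and $V_0=-\gamma B^3$. Multiply (3) by $\phi$. The coefficient of $f^2$ gives $A(2\gamma A+\beta)=0$.

If $A=0$, the remaining conditions are $\beta B^2=2a_4\zeta^2$ and $\mu=-a_2\zeta^2$. Only dn is nodeless, and this gives family III.

If $A=-b/2$, the remaining conditions are
$$
\mu=-\gamma A^3,\qquad a_2\zeta^2=-\gamma A^3,\qquad B^2/A^2=-2a_4/a_2.
$$
For cn with $m<1$, a real $B$ has $|B|>|A|$, so $\phi$ changes sign. So does $1-\sqrt{2/(2-m)}\,\mathrm{dn}$. The other cases are families I and II.

Let $k\ge2$. By (6), $\phi=A+Bf^k$ with $A=-b/3$ and $V_0=-\gamma B^3$. Equation (3) becomes
$$
\phi''/\phi=-3\gamma A^2Bf^k-2\gamma A^3-\mu.
$$
By (5), $k=2$. Since $(f^2)''=\zeta^2(2a_0+4a_2f^2+6a_4f^4)$, the conditions are, with $\eta=B/A$,
$$
a_0\eta^2-2a_2\eta+3a_4=0,\qquad 2a_4\zeta^2=-\gamma A^2B,\qquad \mu=-2\gamma A^3-2a_0\zeta^2\eta. \tag{11}
$$
For each $f$, the first condition makes $\phi$ proportional to one of the Lamé polynomials $1-(1+m\pm\sqrt{1-m+m^2})\,\mathrm{sn}^2$. The upper sign gives nodes. The lower sign gives IV, V and VI. For $f=\mathrm{sech}$ the only root is $\eta=-3/2$, which gives nodes.

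The matching conditions are also sufficient, so Theorem 1 is proved. ∎

Family I is the sn wave of [3], whose coefficient $B$ must be multiplied by $\sqrt2$. The cn waves with $m<1$ and the $w$-soliton of [3] change sign. They solve the equation with $\phi^4$ in place of $|\phi|^3\phi$, but they do not solve (1). Family III rests on the cancellation mechanism of [7].

### Localized solutions

At $m=1$, families I–IV become
$$
A(1\pm\tanh\zeta x),\qquad A(1+\sqrt2\,\mathrm{sech}\,\zeta x),\qquad B\,\mathrm{sech}\,\zeta x,\qquad A\,\mathrm{sech}^2\zeta x.
$$
The first is a kink joining the vacuum to a plateau. The second is the bright soliton of [3]. The last two have a finite particle number.

### Absence of sinusoidal modes

**Theorem 2.** *In the trap $V=V_0\sin^n\zeta x$, $n\ge1$, there is no closed-form state with $J=0$.*

*Proof.* Apply Lemma 1 to finitely many branches and their differences. At points of the annuli where $|V|\ge r_j^{3C}$, equation (3) gives
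$$
\phi_i=w_i-b/3+O(|V|^{-1/3}),\qquad w_i^3=-V/\gamma.
$$
The $w_i$ are distinct by the argument of Step 1, so $N\le3$. At the other points of the annuli, $\phi_i=O(r_j^C)$. Near $z=ir_j$ the trap is exponentially large, and Cauchy's estimates give $\phi_i''/\phi_i\to-\omega^2$ at these points, with $\omega=n\zeta/3$.

Suppose $N=3$. Then $e_1$ is entire by Step 2, periodic, and polynomially bounded on the annuli. Hence $e_1\equiv-b$, and (8) holds with no error term. At $z=ir_j$, subtraction gives $e_2\phi_i\to0$ and $U+\gamma e_3\to-\omega^2$. Summing (8) gives $b\omega^2=0$, which is false.

Suppose $N$ is 1 or 2. Each branch is then locally bounded, and by (3) so are its first two derivatives. It is therefore entire, by the local existence and uniqueness theorem. Now $\phi''/\phi$ is entire, periodic and polynomially bounded on the annuli, so it equals $-\omega^2$. Thus
$$
\phi=c_+e^{i\omega x}+c_-e^{-i\omega x},\qquad V=\text{const}-\gamma\phi^3-\beta\phi^2,\qquad c_+c_-\ne0.
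$$
The two highest harmonics on the right are $3\omega$ and $2\omega$. Comparison with $\sin^n\zeta x$ gives $n-2=2n/3$, so $n=6$. Then $V'$ has a zero of order five. But the zeros of $\phi\phi'(3\gamma\phi+2\beta)$ have order at most three. ∎

## 4 Stability

Writing $\psi=e^{-i\mu t}(\phi+p+iq)$ and linearizing gives $p_t=L_-q$ and $q_t=-L_+p$, where
$$
L_-=-\partial_x^2+\phi''/\phi\ge0,\qquad L_+=L_-+\phi^2(2\beta+3\gamma\phi).
$$
Let $\lambda_0$ be the bottom of the spectrum of $L_+$ on the line. We shall use
$$
L_+\phi'=-V'\phi,\qquad \langle L_+(\phi g),\phi g\rangle=\int\big[\phi^2g'^2+\phi^4(2\beta+3\gamma\phi)g^2\big]dx. \tag{12}
$$

We call a state *unstable* if the linearized equation has a spatially bounded mode that grows exponentially. We call a periodic state or a kink *stable* if all small $H^1(\mathbb R)$ perturbations give global solutions of (1) with
$$
\sup_t\Big(\big\||\psi|-\phi\big\|_{H^1}+\big\||\psi|\,\partial_x\arg\psi\big\|_{L^2}\Big)\le C\|\psi(0)-\phi\|_{H^1}. \tag{13}
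$$
For states of finite norm we use the usual orbital stability in $H^1$.

**Theorem 3.**

1. *Every state of Theorem 1 with $\gamma<0$ is unstable. This includes all of family II.*
2. *There is $m_{\rm I}\in(\frac14,\frac13)$ such that family I is unstable for $m<m_{\rm I}$ and stable for $m_{\rm I}<m\le1$.*
3. *In family III with $\gamma>0$ and $m<1$, there is $B_*(m)$ such that the state is unstable for $B<B_*$ and stable for $B>B_*$. It satisfies $1<3\gamma B_*/(2|\beta|)<(1-m)^{-1/2}$. For $m=1$ the state is orbitally stable for every $B$.*
4. *Family IV is unstable for $m<1$ and orbitally stable for $m=1$.*
5. *There is $m_{\rm V}\in(\frac38,\frac58)$ such that family V is unstable for $m<m_{\rm V}$ and stable for $m>m_{\rm V}$.*
6. *Family VI is stable.*

*At the three thresholds there is no exponentially growing Bloch mode.*

### General criteria

The following criteria are standard in substance [8,13,14]. We include the short arguments.

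**Lemma 2.** *(a) If $\lambda_0>0$, the state is stable. (b) A periodic state is unstable if $\lambda_0<0$, and has no exponentially growing Bloch mode if $\lambda_0=0$. (c) A soliton of family II or III is unstable if $\langle L_+\phi',\phi'\rangle<0$.*

*Proof.* (a) Write $\psi=e^{-i\mu t}(\phi+v)$ and $H(\rho)=U\rho^2+\frac12\beta\rho^4+\frac25\gamma\rho^5$. The equation for $v$ is locally well posed in $H^1$ and conserves
$$
\mathcal E(v)=\int\big[|v'|^2+H(|\phi+v|)-H(\phi)-2\phi''\,\mathrm{Re}\,v\big]dx.
$$
Put $r=|\psi|-\phi$. Integration by parts and Taylor expansion give
$$
\mathcal E(v)=\mathcal E(r)+\big\||\psi|\,\partial_x\arg\psi\big\|^2,\qquad \mathcal E(r)=\langle L_+r,r\rangle+O(\|r\|_\infty\|r\|^2).
$$
While $\|r\|_\infty$ is small, $\mathcal E(r)\ge c\|r\|_{H^1}^2$. Since $\mathcal E(v(0))=O(\|v(0)\|_{H^1}^2)$, continuity in time gives (13). In particular $v$ stays bounded, so the solution is global.

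(b), (c) Consider
$$
-\lambda^2=\inf\{\langle L_+p,p\rangle:\ p\in H^1,\ \|L_-^{-1/2}p\|\le1\}.
$$
In (b), with $\lambda_0<0$, we work at a small nonzero Bloch number. There $L_->0$ and $L_+$ has a negative direction, so the infimum is negative. In (c) it is negative because a multiple of $\phi'$ is admissible:
$$
|\langle\phi',\phi g\rangle|=\tfrac12\Big|\int(\phi^2-\phi(\infty)^2)g'\Big|\le C\|\phi g'\|=C\|L_-^{1/2}(\phi g)\|.
$$

The inequality $\|p\|^2\le C\|p\|_{H^1}\|L_-^{-1/2}p\|$ bounds minimizing sequences in $H^1$. The form is weakly lower semicontinuous, by compactness in (b) and because the potential of $L_+$ has a positive limit at infinity in (c). So a minimizer exists. It solves $L_-L_+p=-\lambda^2p$ and gives a mode with growth rate $\lambda>0$.

Finally, the conserved form $\langle L_+p,p\rangle+\langle L_-q,q\rangle$ vanishes on any exponentially growing Bloch mode. If $L_+\ge0$, this forces $L_+p=L_-q=0$, so no such mode exists. ∎

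### Attractive quartic term and family VI

All states with $\gamma<0$ have $V=-\gamma(\phi-A)^3$. By (12),
$$
\langle L_+\phi',\phi'\rangle=3\gamma\int(\phi-A)^2\phi\,\phi'^2<0,
$$
where the integral is over a period or over the line. This proves statement 1.

In family VI, $L_+-L_-$ is bounded below by a positive constant. This proves statement 6.

### Family I

Rescale so that $A=\gamma=1$, and take $B>0$ by reflection. With $u=\phi-1$,
$$
u'^2=E-u^2+\tfrac12u^4,\qquad E=\frac{2m}{(1+m)^2},\qquad L_+=-\partial_x^2+3u^3+6u^2-1.
$$

*Negativity for $m\le\frac14$.* In the variable $z=\zeta x$,
$$
L_+-3u^3=\zeta^2\big(-\partial_z^2+12m\,\mathrm{sn}^2z-1-m\big).
$$
This Lamé operator maps the span of $\mathrm{dn}$ and $\mathrm{dn}^3$ to itself. Its lower eigenvalue there is $\zeta^2(1+4m-2\sqrt{1-m+4m^2})$, which is nonpositive for $m\le\frac14$. The eigenfunction is even, so the odd term $3u^3$ has zero expectation in it. It is not an eigenfunction of $L_+$, so $\lambda_0<0$.

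*Positivity at $m=\frac13$.* Here $E=\frac38$ and $y=u^2\le\frac12$. The function $\chi=1-\frac14u-\frac43u^2+\frac13u^4$ is positive, and differentiation gives
$$
L_+\chi=y\Big[\tfrac12+\tfrac14y-\tfrac43y^2+u\big(\tfrac12-y\big)\big(\tfrac72-y\big)\Big].
$$
Since $|u|\le y+\frac14$ and $\frac72-y\le\frac72$, the bracket is at least $\frac1{16}-\frac58y+\frac{13}6y^2$. This quadratic has negative discriminant, so it is positive. Pairing $L_+\chi$ with the positive periodic ground state gives $\lambda_0>0$.

*A single change of sign.* For $m<1$, $\lambda_0$ is the lowest Neumann eigenvalue on $[-l,l]$, where $l=K(m)\sqrt{1+m}$. Let $\frac14\le m_1<m_2\le1$. Both $E$ and $l$ increase with $m$. Hence $|u_2|>|u_1|$ for $0<|x|\le l_1$, and $|u_2|>\frac12$ for $l_1\le|x|<l_2$.

The potential $3u^3+6u^2-1$ increases with $|u|$ on both $[-1,0]$ and $[0,1]$. It is positive for $\frac12\le|u|\le1$. If $\lambda_0(m_2)\le0$, restricting the positive ground state to $[-l_1,l_1]$ therefore gives $\lambda_0(m_1)<0$. This includes $m_2=1$, where the essential spectrum starts at $2$ and a nonpositive $\lambda_0$ would be an eigenvalue. Continuity of $\lambda_0$ completes the proof of statement 2.

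### Families III and IV

For the periodic states of III with $\gamma>0$,
$$
\zeta^{-2}L_+=-\partial_z^2+2-m-6\,\mathrm{dn}^2z+\frac{6\gamma B}{|\beta|}\,\mathrm{dn}^3z.
$$
This operator increases strictly with $B$. By (12), $\lambda_0<0$ when $3\gamma\max\phi\le2|\beta|$, and $\lambda_0>0$ when $3\gamma\min\phi\ge2|\beta|$. This gives $B_*$ and its bounds.

In family IV, $\phi\le A$, so $2\beta+3\gamma\phi<0$. Its periodic states are therefore unstable.

For the two solitons we use the following criterion [15]. A state is orbitally stable if $L_\pm$ have positive essential spectrum, $L_-\ge0$ has kernel spanned by $\phi$, and the form of $L_+$ is positive on $\phi^\perp\setminus\{0\}$. Only the last condition needs proof.

In III, $L_+-3\gamma\phi^3$ is the corresponding operator for the cubic soliton, which is nonnegative on $\phi^\perp$ [15]. Statement 3 follows.

In IV, scale to $A=\gamma=1$, so that $\zeta^2=\frac12$. For $x>0$ we have $-\phi'>0$ and $L_+(-\phi')=V'\phi>0$. Hence $L_+$ is positive on odd functions.

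For even functions put $\xi=\tanh\zeta x$ and $y=1-\xi^2=\phi$. With integrals over $-1<\xi<1$, (12) becomes
$$
\zeta^{-1}\langle L_+(\phi g),\phi g\rangle=D-6\int(1+\xi^2)y^3g^2,\qquad D=\int y^3g_\xi^2,
$$
and orthogonality to $\phi$ reads $\int yg=0$.

Let $\bar g$ be the mean of $g$ for the weight $y^3$, whose total mass is $\frac{32}{35}$. The Gegenbauer operator $-y^{-3}\partial_\xi y^4\partial_\xi$ has eigenvalues $j(j+7)$. Since $g$ is even,
$$
\int y^3(g-\bar g)^2\le\tfrac1{18}\int y^4g_\xi^2\le\tfrac1{18}D.
$$
The constraint gives
$$
\int y^3g=\int\big(y^3-\tfrac{24}{35}y\big)g=-\tfrac1{35}\int\xi y^2(11-5\xi^2)g_\xi.
$$
By the Cauchy–Schwarz inequality and $\int\xi^2y(11-5\xi^2)^2=\frac{6704}{315}<22$, we get $\frac{32}{35}\bar g^2\le\frac1{50}D$. The form is thus at least $\big[1-12(\frac1{18}+\frac1{50})\big]D=\frac7{75}D$. This proves statement 4.

### Family V

Scale to $A=\gamma=1$ and put $w=\phi-1=\eta\,\mathrm{cn}^2$. From (11),
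$$
m=\frac{\eta(\eta+2)}{(\eta+1)(\eta+3)},\qquad w'^2=R(w)=2w(\eta-w)(w+d),\qquad d=\frac{2\eta+3}{\eta+2}.
$$
Both $m$ and $R(w)$ increase with $\eta$. The weight in (12) is $M=3(1+w)^4(w-1)$.

For $\eta\le1$, that is $m\le\frac38$, we have $M\le0$ and so $\lambda_0<0$. For $\eta=3$, that is $m=\frac58$, the potential of $L_+$ is $\frac{12}5+3(w^3+w^2-2w)$. Since $w^3+w^2-2w>-\frac23$ for $w\ge0$, we get $\lambda_0>0$.

Now let $\eta>1$ and work on half a period. Use $w$ as the variable where $w\le1$, and $s=\int_1^wMR^{-1/2}dw$ where $w\ge1$. The form (12) is
$$
\int_0^1\Big[\phi^2\sqrt R\,g_w^2+\frac{M}{\sqrt R}\,g^2\Big]dw+\int_0^{s_*}\big[\phi^2Mg_s^2+g^2\big]ds.
$$
The first integral increases with $\eta$, because $M\le0$ there. At fixed $s$, $w$ increases with $\eta$, and so does $\phi^2M$.

The endpoint $s_*$ also increases. With $w=1+(\eta-1)\sigma$,
$$
s_*=3(\eta-1)\int_0^1\frac{(1+w)^4}{\sqrt w}\Big(\sigma+\frac{1+d}{\eta-1}\Big)^{-1/2}\frac{\sigma\,d\sigma}{\sqrt{2(1-\sigma)}},
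$$
and every factor that depends on $\eta$ is increasing.

Let $1<\eta_1<\eta_2$ and $\lambda_0(\eta_2)\le0$. Using the ground state for $\eta_2$ as a test function for $\eta_1$ in these variables gives $\lambda_0(\eta_1)<0$. So $\lambda_0$ changes sign exactly once. This proves statement 5 and completes the proof of Theorem 3. ∎

## 5 Traveling Solution

For a trap $V(x-ct)$ moving with velocity $c$, the Galilean transformation
$$
\psi(x,t)=e^{i(cx/2-c^2t/4)}\,\tilde\psi(x-ct,t)
$$
reduces the problem to (1). Theorems 1–3 therefore apply to states that are stationary in the frame of the trap.

In [3] the integration constant that couples phase and amplitude, which is our $J$, was set to zero by assumption. Step 5 shows that this choice is forced for every closed-form state when $n\ge3$ and $0<m\le1$. The current-carrying elliptic waves of the cubic equation [7] have no counterpart in these traps.

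## 6 Conclusion

Among all cnoidal traps of power $n\ge3$, only the third and sixth powers support closed-form states of the CQNLSE, and Theorem 1 lists them all. In the droplet regime $\beta<0<\gamma$, the kink and two finite-norm solitons are stable, and three periodic families become stable across unique thresholds. Family VI is stable with purely repulsive interactions. An attractive quartic term makes every closed-form state unstable.

We have not treated the powers $n=1,2$ for $m>0$, where the poles of the trap are too weak for Step 1, or current-carrying states at $m=0$. The stability statements away from the thresholds are nonlinear, while the instability statements concern the linearized equation.
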